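\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ren}{\mathcal{R}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Fs}{\hat{\mathbf{F}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Empirical measures in splitting algorithms]{Large deviations for weighted empirical measures arising in splitting algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

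\begin{abstract}
Adaptive multilevel splitting and the Fleming--Viot system produce weighted empirical measures of interacting particles. We prove that for every model, every importance function and every number of particles, such a measure is dominated in the convex order by the Bayesian bootstrap of a standard Monte Carlo sample of the same size. When particles are replaced one at a time, we also prove that the resulting probability estimate dominates that of the idealized algorithm. The first bound is attained in the rare-event limit and the second is attained exactly. A consequence is a finite-sample form of Sanov's upper bound, with the R\'enyi divergence of order $1/2$ in place of relative entropy. We also obtain explicit sample sizes for rare events, and a lower confidence bound from a single run of a particle filter that is valid without assumptions on the model.
\end{abstract}

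\maketitle

\section{Introduction}

Rare events in stochastic models are usually simulated in one of two ways. Importance sampling changes the dynamics and corrects for the change with a likelihood ratio. Interacting particle methods keep the dynamics, discard the trajectories that fail, and copy those that make progress. In both cases the output is a weighted empirical measure, and the user needs to know how many particles will give a prescribed precision with a prescribed probability.

Hult and Nyquist \cite{HN} proposed to answer this question with the large deviation rate function of the weighted empirical measure. They proved a Laplace principle for importance sampling and turned it into estimates of sample size and cost. They also suggested that rate functions could be used to compare importance sampling with interacting particle systems. This paper makes such a comparison for splitting algorithms, a class that contains adaptive multilevel splitting \cite{CG,BGGLR} and the Fleming--Viot system \cite{BHM}. The idea behind these methods also appears in computer science as ``go with the winners'' \cite{AV}.

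The existing theory of these algorithms is mostly about the first two moments. The estimator $\hat p_n$ of a probability $p$, based on $n$ particles, is unbiased \cite{BGGLR} and has mean square error of order $1/n$ \cite{Vil,CDGR20}. Under regularity conditions, C\'erou, Delyon, Guyader and Rousset \cite{CDGR19,CDGR20} proved a central limit theorem whose variance satisfies
\begin{equation}\label{eq:CDGR}
 p^2\log(1/p)\le\sigma^2\le 2p(1-p)
\end{equation}
for every importance function. The behavior of $\sigma^2$ for small noise is studied in \cite{CMR}. But a variance can be a poor guide to the sample size, as Chatterjee and Diaconis \cite{CD} have stressed for importance sampling.

Much less is known about error probabilities. Br\'ehier \cite{Bre} proved a large deviation principle in the idealized setting, where the importance function is perfect. Large deviation principles and concentration inequalities for Feynman--Kac particle systems \cite{DG,DR} concern a fixed sequence of selection steps with regular potentials, and their rates depend on the model. We know of no exponential error bound for adaptive splitting with a general importance function.

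Our main result, Theorem \ref{thm:main}, replaces \eqref{eq:CDGR} by an exact comparison of distributions. It holds for every $n$, for every convex loss, and without regularity conditions. The upper bound says that a splitting algorithm is never worse than standard Monte Carlo with independent Dirichlet weights. The lower bound, for algorithms that replace one particle at a time, says that none is better than the idealized one. Theorem \ref{thm:sanov} then confines the error exponents between two explicit rate functions. In particular, at high precision a bad importance function costs at most a factor of two in the rate per particle, relative to standard Monte Carlo. No such guarantee exists for importance sampling.

Two further results concern sample sizes. Theorem \ref{thm:quality} shows how the rate improves with the quality of the importance function, and it leads to a number of particles proportional to $\log(1/p)$. Theorem \ref{thm:pf} treats particle filters with multinomial resampling, for which the main theorem is false, and gives them a finite-sample confidence bound.

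Several ingredients are borrowed. Dirichlet weights are Rubin's Bayesian bootstrap \cite{Rub}, and random weights of a similar kind are used in nested sampling \cite{Ski}. Lemma \ref{lem:dir} is a majorization inequality of a classical type \cite{MOA}. Theorem \ref{thm:quality} is modeled on Freedman's inequality \cite{Fre}, and Theorem \ref{thm:pf} extends an identity of Lee and Whiteley \cite{LW}. We do not identify the exact rate function of a given importance function. Variants in which Markov chain Monte Carlo moves are tuned to adaptively chosen levels are not covered.

Section \ref{sec:back} defines the algorithms. The main results are stated in Section \ref{sec:main}, applied in Section \ref{sec:app} and proved in Section \ref{sec:proofs}.

\section{Background and motivation}\label{sec:back}

Let $\X$ be a Polish space and $\M$ the set of probability measures on it, with the weak topology. We write $\nu(g)=\int g\,d\nu$. The distribution of interest is $F\in\M$. Typically it is the law of a whole trajectory, and the aim is to compute $p=F(A)$ for a Borel set $A$.

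\subsection{Large deviations for independent samples}
By Sanov's theorem, the empirical measure of $n$ independent draws from $F$ is close to $\nu$ with probability about $e^{-n\Ent(\nu\mid F)}$, where $\Ent$ is the relative entropy. Write $\Ent(x\mid p)$ for the relative entropy between Bernoulli distributions. The error probability $\Prob(\text{estimate}\ge x)$, $x>p$, is then at most $e^{-n\Ent(x\mid p)}$.

Importance sampling can make the rate much larger, but it can also make it arbitrarily small. Suppose that the sampling distribution is proportional to $F$ on $A$ and gives $A$ probability $q$. The rate for overestimating $p$ by a factor $1+\epsilon$ is $\Ent((1+\epsilon)q\mid q)$, which tends to zero with $q$. Natural-looking changes of measure can fail in a similar way \cite{GW}. We ask whether the same can happen to splitting.

\subsection{Splitting algorithms}
We identify a partly simulated trajectory with the conditional law of the complete trajectory. Thus a \emph{particle} is an element of $\M$, and a finished particle is a point mass.

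Fix $n\ge2$. The state of the algorithm after stage $k$ consists of particles $m_k^1,\dots,m_k^n$, their total weight $P_k$, and a measure $Q_k$ that collects the retired particles. Let $\G_k$ be the history up to and including stage $k$. Initially $m_0^i=F$, $P_0=1$ and $Q_0=0$. Stage $k\ge1$ has two steps.

\begin{enumerate}
\item[(M)] \emph{Mutation.} Given $\G_{k-1}$, run $n$ independent $\M$-valued martingales, started from $m_{k-1}^1,\dots,m_{k-1}^n$, up to a common finite stopping time. Call the resulting values $\tilde m_k^1,\dots,\tilde m_k^n$. Here an $\M$-valued martingale is a process whose integral of each bounded measurable function is a right-continuous martingale.
\item[(S)] \emph{Selection.} Choose a set $I_k$ of $d_k\ge0$ particles to retire, by any rule based on what has been observed. Put
\[
 Q_k=Q_{k-1}+\frac{P_{k-1}}{n}\sum_{i\in I_k}\tilde m_k^i,\qquad P_k=P_{k-1}\Big(1-\frac{d_k}{n}\Big).
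\]
If $d_k=n$, stop. Otherwise replace each retired particle by a copy of one of the $n-d_k$ others, chosen uniformly and independently.
\end{enumerate}

We assume that almost surely the algorithm either stops, after which further stages change nothing, or retires infinitely many particles, in which case $P_k\to0$. Any such procedure is called a \emph{splitting algorithm}. Its weighted empirical measure is the total variation limit
\[
 \Fs_n=\lim_{k\to\infty}\Fs_{n,k},\qquad \Fs_{n,k}=Q_k+\frac{P_k}{n}\sum_{i=1}^n m_k^i .
\]

Only two properties of (M) will be used. Both follow from independence and optional stopping:
\begin{align}
 \E[\tilde m_k^1\otimes\cdots\otimes\tilde m_k^n\mid\G_{k-1}]&=m_{k-1}^1\otimes\cdots\otimes m_{k-1}^n,\label{eq:lin}\\
 \E[u(\tilde m_k^1(A),\dots,\tilde m_k^n(A))\mid\G_{k-1}]&\ge u(m_{k-1}^1(A),\dots,m_{k-1}^n(A)).\label{eq:sep}
\end{align}
In \eqref{eq:sep}, $u$ is any continuous function on $[0,1]^n$ that is convex in each variable separately.

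The algorithm is \emph{sequential} if $d_k\le1$ for all $k$. It \emph{targets} $A$ if every retired particle gives mass zero to $A$ and, almost surely, either $P_k\to0$ or $m_k^i(A)=1$ for all $i$ and all large $k$. In that case the estimator of $p=F(A)$ is
\[
 \hat p_n=\Fs_n(A)=\lim_{k\to\infty}P_k .
\]

\begin{example}[Adaptive multilevel splitting]\label{ex:ams}
Let $F$ be the law of a Markov chain in discrete time, started at a fixed point and run until it hits a terminal set, which it does almost surely. Let $\xi$ be a real measurable function of the state, the \emph{importance function}. Let $\xi^*$ be its maximum along the trajectory, and $A=\{\xi^*>\bar z\}$.

At stage $k$, let $z_k$ be the smallest running maximum of $\xi$ among the $n$ particles. If $z_k>\bar z$, complete all trajectories and stop. Otherwise continue each particle with running maximum $z_k$ until $\xi$ exceeds $z_k$ or the trajectory ends. Retire those that end without exceeding $z_k$.

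After stage $k$ every remaining particle is paused at the first time it exceeded $z_k$. This is the algorithm of \cite{CG,BGGLR}, including the treatment of ties, with each transition simulated only when it is needed. It targets $A$.
\end{example}

\begin{example}[Fleming--Viot system]
Let $F$ be the law of a Feller process up to a time horizon, killed at a rate or on leaving a domain. Let $A$ be the event of survival. Run $n$ independent copies until one is killed, replace it by a copy of another, and repeat. This algorithm targets $A$, and it is sequential if no two copies are killed at the same time. Adaptive multilevel splitting for diffusions has this form, with the level in the role of time \cite{CDGR19}.

A Feynman--Kac model in discrete time with potentials $G_t\le1$ also gives a splitting algorithm. Keep each particle with probability $G_t$ and replace the others by copies of those that are kept.
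\end{example}

\begin{example}[The idealized algorithm]
If the killing rate does not depend on the state, the Fleming--Viot estimator is
\[
 \hat p_n^*=(1-1/n)^{N},\qquad N\sim\mathrm{Poisson}(n\log(1/p)).
\]
The same law arises in adaptive splitting with a perfect importance function \cite{GHM,Bre}.
\end{example}

\section{A comparison principle for weighted empirical measures}\label{sec:main}

Call $\varphi:\M\to(-\infty,\infty]$ a \emph{convex functional} if $\varphi(\nu)=\sup_l\nu(g_l)$ for a sequence of bounded measurable functions $g_l$. Examples are continuous convex functions of finitely many bounded integrals, and $\sup_C|\nu(C)-F(C)|$ over a countable collection of sets. Jensen's inequality holds for every convex functional.

Let $X_1,\dots,X_n$ be independent with law $F$. Let $(D_1,\dots,D_n)$ be uniformly distributed on the probability simplex, independently of them. The Bayesian bootstrap of the sample is
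\[
 \B_n=\sum_{i=1}^n D_i\delta_{X_i}.
\]

\begin{theorem}[Comparison principle]\label{thm:main}\
\begin{enumerate}
\item[(i)] For every splitting algorithm and every convex functional $\varphi$,
\[
 \E\,\varphi(\Fs_n)\le\E\,\varphi(\B_n).
\]
\item[(ii)] If the algorithm is sequential and targets a set of probability $p\in(0,1)$, then for every continuous convex function $\psi$ on $[0,1]$,
\[
 \E\,\psi(\hat p_n)\ge\E\,\psi(\hat p_n^*).
\]
\end{enumerate}
\end{theorem}

To state the consequences for large deviations, introduce the R\'enyi divergence of order $1/2$,
\[
 \Ren(\nu\mid F)=-2\log\int\sqrt{d\nu\,dF}.
\]
For Bernoulli distributions it is
\[
 \Ren(x\mid p)=-2\log\Big(\sqrt{xp}+\sqrt{(1-x)(1-p)}\Big)\ge(\sqrt x-\sqrt p)^2 .
\]
The rate function of the idealized estimator, found in \cite{Bre}, is
\[
 I^*(x)=\log\frac1x\,\log\frac{\log x}{\log p}+\log\frac xp,\qquad 0<x<1 .
\]

\begin{theorem}[Large deviation bounds]\label{thm:sanov}
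For each $n$, consider an arbitrary splitting algorithm for $F$ with $n$ particles.
\begin{enumerate}
\item[(i)] If $C\subset\M$ is compact and convex, then for every $n$,
\[
 \Prob(\Fs_n\in C)\le\exp\Big\{-n\inf_{\nu\in C}\Ren(\nu\mid F)\Big\}.
\]
If $C$ is only compact, then $\limsup_n\frac1n\log\Prob(\Fs_n\in C)\le-\inf_{C}\Ren(\cdot\mid F)$.
\item[(ii)] Let $f:\X\to[0,1]$ be measurable and $p=F(f)$. For every $n$, the bound $e^{-n\Ren(x\mid p)}$ holds for $\Prob(\Fs_n(f)\ge x)$ when $p\le x\le1$, and for $\Prob(\Fs_n(f)\le x)$ when $0\le x\le p$.
\item[(iii)] If the algorithms are sequential and target a set of probability $p\in(0,1)$, then
\[
 \liminf_n\frac1n\log\Prob(\hat p_n>x)\ge-I^*(x),\qquad p<x<1 .
\]
The same holds for $\Prob(\hat p_n<x)$ when $0<x<p$.
\end{enumerate}
\end{theorem}

\begin{remark}
As $x\to p$,
\[
 \Ren(x\mid p)\sim\tfrac12\Ent(x\mid p)\sim\frac{(x-p)^2}{4p(1-p)},\qquad I^*(x)\sim\frac{(x-p)^2}{2p^2\log(1/p)}.
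\]
So the two sides of \eqref{eq:CDGR} are the quadratic approximations of the two rate functions. Large deviations for bootstrapped measures such as $\B_n$ are studied in \cite{TW}.
\end{remark}

Part (ii) of Theorem \ref{thm:main} is an equality for the idealized algorithm. Part (i) becomes an equality in the rare-event limit.

\begin{proposition}\label{prop:sharp}
Let $\lambda>0$. There are sequential algorithms, targeting sets $A$ of probability $\lambda/n$, for which $n\hat p_n$ and $n\B_n(A)$ converge in distribution to the same variable $\Gamma_\lambda$. It is the sum of a $\mathrm{Poisson}(\lambda)$ number of independent standard exponential variables.
\end{proposition}

We have $\Var\Gamma_\lambda=2\lambda$. By Cram\'er's theorem, $\Gamma_\lambda/\lambda$ has rate function $(\sqrt x-1)^2$ as $\lambda\to\infty$. Hence the exponent in Theorem \ref{thm:sanov}(ii) cannot be multiplied by any constant greater than one.

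The last result of this section covers the range between the worst and the best case. Consider an algorithm that targets $A$. Let $0=H_0\le H_1\le H_2\le\dots\le1$ be random variables such that $H_k$ is $\G_{k-1}$-measurable and $\tilde m_k^i(A)\le H_k$ almost surely for all $i$. Put
\[
 W=\sum_{k\ge1}P_{k-1}(H_k-H_{k-1}).
\]
The choice $H_k=1$ for $k\ge1$ is always allowed and gives $W=1$. A good importance function allows $W$ to be of order $p\log(1/p)$.

\begin{theorem}\label{thm:quality}
For every $w\ge p=F(A)>0$ and $x\ge p$,
\[
 \Prob(\hat p_n\ge x,\ W\le w)\le\exp\{-n(\sqrt x-\sqrt p)^2/w\}.
\]
For $0\le x\le p$ the same bound holds for $\Prob(\hat p_n\le x,\ W\le w)$.
\end{theorem}

\section{Applications in performance analysis}\label{sec:app}

\subsection{Performance with an arbitrary importance function}
Since $\E\sum_iD_i^2=2/(n+1)$, Theorem \ref{thm:main}(i) gives, for bounded measurable $g$,
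\[
 \E\,\Fs_n(g)=F(g),\qquad \Var\Fs_n(g)\le\frac{2}{n+1}\Var_F(g).
\]
For a sequential algorithm that targets $A$, the two parts together give a finite-sample version of \eqref{eq:CDGR}:
\[
 p^2(p^{-1/n}-1)\le\Var\hat p_n\le\frac{2p(1-p)}{n+1}.
\]

\begin{example}[Confidence intervals and extinction]
By Theorem \ref{thm:sanov}(ii), with probability at least $1-\delta$,
\[
 \Big|\sqrt{\Fs_n(A)}-\sqrt{F(A)}\Big|\le\sqrt{\frac{\log(2/\delta)}{n}} .
\]
This interval comes from one run and needs no variance estimate. Taking $x=0$ gives $\Prob(\Fs_n(A)=0)\le(1-p)^n$. So splitting finds a rare event at least as often as $n$ independent trajectories do. In particular, the probability that a Fleming--Viot system makes infinitely many jumps before the horizon is at most $(1-p)^n$.
\end{example}

\begin{example}[Subsets and quantiles]
For $t\ge0$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:rel}
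 |t-1|\ge\epsilon\quad\Longrightarrow\quad(\sqrt t-1)^2\ge(\sqrt2-1)^2\epsilon^2\ge\epsilon^2/6 .
\end{equation}
Consider $r$ sets, each of probability at least $\beta$. The probability that one of them is estimated with relative error $\epsilon$ or more is at most $2re^{-n\beta\epsilon^2/6}$.

Next let $T$ be a real function of the trajectory, and suppose $F(T>q)=p<\alpha$. The upper $\alpha$-quantile of $T$ under $\Fs_n$ exceeds $q$ with probability at most $e^{-n\Ren(\alpha\mid p)}$. The corresponding rate for standard Monte Carlo, computed in \cite{HN}, is $\Ent(\alpha\mid p)$.
\end{example}

\begin{example}[Splitting combined with importance sampling]
Take $F$ to be the sampling distribution of an importance sampling algorithm. Let $g$ be the integrand times the likelihood ratio, and assume it is bounded. Adding any splitting mechanism to the algorithm then multiplies its variance by less than two. For every convex loss, the result is no worse than giving the original sample Dirichlet weights.
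\end{example}

\subsection{Applications in rare-event simulation}
Consider Example \ref{ex:ams} with $0<p<1$. We measure the quality of $\xi$ by a constant $K\ge1$ such that
\begin{equation}\label{eq:K}
 F(\xi^*>z'\mid y)\le K\,\frac{F(\xi^*>z')}{F(\xi^*\ge z)}
\end{equation}
for all $z\le z'\le\bar z$ and every possible initial segment $y$ that ends at its first exceedance of $z$. Thus no way of crossing a level is more than $K$ times as promising as the average. The condition plays the role that subsolutions play in \cite{DD}.

\begin{corollary}\label{cor:size}
Assume \eqref{eq:K} and let $L=\lceil\log_2(1/p)\rceil$. For all $n\ge2$ and $0<\epsilon\le1$,
\[
 \Prob(|\hat p_n/p-1|\ge\epsilon)\le2e^{-n\epsilon^2/(24KL)}+(L-1)e^{-n/(24KL)} .
\]
\end{corollary}

\begin{proof}
Put $\zeta_0=-\infty$, $\zeta_L=\bar z$ and $\zeta_l=\inf\{z:F(\xi^*>z)\le2^{-l}\}$ for $0<l<L$. These levels are nondecreasing. With $p_l=F(\xi^*>\zeta_l)$ we have $p_l\le2^{-l}$ for $l<L$, and $F(\xi^*\ge\zeta_l)\ge2^{-l}$ for $l\le L$.

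The algorithm stopped as soon as $z_k>\zeta_l$ targets $\{\xi^*>\zeta_l\}$. Let $\hat p^{(l)}$ be its estimator, with $\hat p^{(0)}=1$. By \eqref{eq:K} we may take
\[
 H_k=\min\{1,\ Kp_l/F(\xi^*\ge z_k)\}
\]
while $z_k\le\zeta_l$. Afterwards we keep $H_k$ constant; it already equals $1$ if any particle remains.

In the stages with $\zeta_j<z_k\le\zeta_{j+1}$ we have $P_{k-1}\le\hat p^{(j)}$ and $H_k\le Kp_l2^{j+1}$. Hence $W\le4KLp_l$ on the event
\[
 E_l=\{\hat p^{(j)}\le2^{1-j}\text{ for all }j<l\}.
\]
For $0<l<L$, Theorem \ref{thm:quality} with $x=2^{1-l}$ gives $\Prob(E_l\setminus E_{l+1})\le e^{-n/(24KL)}$. The event $E_1$ is certain. On $E_L$, apply Theorem \ref{thm:quality} with $w=4KLp$ to both tails and use \eqref{eq:rel}.
\end{proof}

Thus relative precision $\epsilon$ is reached with probability $1-\delta$ once
\[
 n\ge24KL\max\{\epsilon^{-2}\log(4/\delta),\ \log(2L/\delta)\}.
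\]
Since $d/n\le-\log(1-d/n)$, at most $n\log(1/\hat p_n)$ particles are retired. For bounded $K$ and small $\delta$, the number of simulated trajectories is therefore of order $\epsilon^{-2}\log^2(1/p)\log(1/\delta)$. Standard Monte Carlo needs order $\epsilon^{-2}p^{-1}\log(1/\delta)$. By Theorem \ref{thm:sanov}(iii), no sequential algorithm has a rate of larger order than $\epsilon^2/\log(1/p)$.

\subsection{Performance analysis for particle filters}
Let $(Y_t)$ be a Markov chain, let $G_0,\dots,G_T$ be nonnegative measurable functions, and suppose that $Z=\E\prod_{t=0}^TG_t(Y_t)$ is finite. The standard particle filter starts from $n$ independent copies of $Y_0$. At time $t+1$ each particle independently chooses a parent with probability proportional to $G_t$ and then makes a transition. The estimator is
\[
 \hat Z=\prod_{t=0}^T\frac1n\sum_{i=1}^nG_t(Y_t^i),
\]
and $\hat Z=0$ if one of the sums vanishes.

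This is not a splitting algorithm, and Theorem \ref{thm:main}(i) fails for it. If $G_t=1$ and the chain does not move, the average of $g$ over the final particles has variance $(1-(1-1/n)^{T+1})\Var_F(g)$. Also, for $T=0$ the filter is plain importance sampling, whose rate can be zero. An exponential bound valid in all models must therefore depend on the run.

Let $\pi_a$ be the fraction of the final weight $\sum_iG_T(Y_T^i)$ that belongs to descendants of the initial particle $a$, and let $S=\sum_a\pi_a^2$. This statistic underlies the variance estimators of \cite{CL,LW}.

\begin{theorem}\label{thm:pf}
For $1\le k\le n$ and $0<\delta<1$, put
\[
 \underline Z=\hat Z\,\bigg(\delta\prod_{j=0}^{k-1}\frac{(1-jS)_+}{(1-j/n)^{T+1}}\bigg)^{1/k},
\]
with $\underline Z=0$ if $\hat Z=0$. Then $\Prob(\underline Z>Z)\le\delta$.
\end{theorem}

\begin{proof}
Let $q_j$ be the probability that $j$ independent draws from $\pi$ are distinct, and let $c=\prod_{j<k}(1-j/n)$. We first show that
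\begin{equation}\label{eq:moment}
 \E[\hat Z^kq_k]=c^{T+1}Z^k .
\end{equation}
For $k=2$ this is the identity of \cite{LW}; related moment formulas appear in \cite{DPR}.

Let $h_t(y)=\E[\prod_{s=t}^TG_s(Y_s)\mid Y_t=y]$ and
\[
 J_t=\prod_{s<t}\Big(\frac1n\sum_iG_s(Y_s^i)\Big)^k\cdot n^{-k}\sum\prod_{l=1}^kh_t(Y_t^{i_l}).
\]
The last sum is over ordered $k$-tuples of particles with distinct initial ancestors. Then $\E J_0=cZ^k$ and $J_T=\hat Z^kq_k$. At time $t+1$ there are $cn^k$ tuples of distinct particles, and the members of a tuple choose their parents and move independently. Summing over the choices of parents gives $\E[J_{t+1}\mid\text{past}]=cJ_t$. This proves \eqref{eq:moment}.

Next let $a_1,a_2,\dots$ be independent draws from $\pi$. Then
\[
 q_{j+1}=q_j-j\,\E[\pi_{a_1};\ a_1,\dots,a_j\text{ distinct}].
\]
Given $a_1=a$, the probability that $a_1,\dots,a_j$ are distinct is $(j-1)!$ times the elementary symmetric polynomial of degree $j-1$ in $(\pi_b)_{b\ne a}$. This is nonincreasing in $\pi_a$. By Chebyshev's association inequality the last expectation is at most $Sq_j$. Hence $q_k\ge\prod_{j<k}(1-jS)_+$, and Markov's inequality applied to \eqref{eq:moment} completes the proof.
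\end{proof}

The bound has the width that a Gaussian tail would suggest. For bounded positive potentials, it is shown in \cite{LW} that $nS\to T+1+\sigma^2$ in probability, where $\sigma^2=\lim n\Var(\hat Z/Z)$. Suppose $\sigma>0$ and $1\le\log(1/\delta)=o(n)$, and take $k\sim\sqrt{2n\log(1/\delta)}/\sigma$. Expanding the logarithms gives
\[
 \log\frac{\hat Z}{\underline Z}=\frac{\log(1/\delta)}{k}+\frac{k}{2n}\big(\sigma^2+o_{\Prob}(1)\big)=\big(1+o_{\Prob}(1)\big)\,\sigma\sqrt{\frac{2\log(1/\delta)}{n}} .
\]
In practice $k$ can be chosen from an independent pilot run. A poor choice makes the bound less tight but does not affect its validity.

\section{Proof of the main results}\label{sec:proofs}

The proofs of Theorems \ref{thm:main} and \ref{thm:quality} each use a function of the particles that is monotone in expectation under both (M) and (S).
\begin{enumerate}
\item For Theorem \ref{thm:main}(i), it is the expected loss if the current particles were completed independently and given Dirichlet weights.
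\item For Theorem \ref{thm:main}(ii), it is the expected loss if the idealized algorithm took over from the current state.
\item For Theorem \ref{thm:quality}, it is an explicit product over the particles.
\end{enumerate}

\subsection{The upper bound}
For a vector $c=(c_1,\dots,c_s)$ of positive integers, let $D^c$ have the Dirichlet distribution with parameter $c$. Write $|c|=\sum_ic_i$ and $\one=(1,\dots,1)$, and let $e_i$ denote the unit vectors.

\begin{lemma}\label{lem:dir}
Let $c$ be obtained from $\one$ by adding $d$ unit vectors, chosen uniformly and independently. Then $\E\chi(D^c)\le\E\chi(D^{\one})$ for every continuous convex function $\chi$ on the simplex.
\end{lemma}

\begin{proof}
Both random vectors are exchangeable, so we may assume that $\chi$ is symmetric. For deterministic $c$ put $\Psi(c)=\E\chi(D^c)$. The law of $D^{c+e_i}$ has density $x\mapsto|c|x_i/c_i$ with respect to that of $D^c$. Therefore
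\begin{equation}\label{eq:polya}
 \Psi(c)=\sum_i\frac{c_i}{|c|}\Psi(c+e_i).
\end{equation}

We claim that $\Psi(c+e_i)\ge\Psi(c+e_j)$ when $c_i\ge c_j$. Merge the coordinates $x_i$ and $x_j$ into their sum. The merged vector has the same law for both parameters, and it is independent of $u=\frac12\log(x_i/x_j)$. Given the merged vector, $\chi$ is convex and symmetric in $(x_i,x_j)$, so it is a nondecreasing function of $|u|$.

If the parameters of $x_i,x_j$ are $a,b$, then $|u|$ has density proportional to $\cosh((a-b)u)/\cosh^{a+b}u$. The likelihood ratio of $|u|$ between the two parameters is thus proportional to
\[
 \frac{\cosh((c_i-c_j+1)u)}{\cosh((c_i-c_j-1)u)},
\]
which is nondecreasing for $u\ge0$. The claim follows.

By the claim, \eqref{eq:polya} and Chebyshev's sum inequality, $s^{-1}\sum_i\Psi(c+e_i)\le\Psi(c)$. Apply this $d$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
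By monotone convergence we may assume that $\varphi$ is a maximum of finitely many bounded integrals. For any number $s$ of particles define
\[
 \mathcal U(Q,P;m^1,\dots,m^s)=\E\,\varphi\Big(Q+P\sum_{i=1}^sD_i\delta_{X_i}\Big).
\]
Here $X_i\sim m^i$, the vector $D$ is uniform on the simplex, and all these are independent. Let $\mathcal U_k=\mathcal U(Q_k,P_k;m_k^1,\dots,m_k^n)$. Then $\mathcal U_0=\E\varphi(\B_n)$, and $\varphi(\Fs_{n,k})\le\mathcal U_k$ by Jensen's inequality. It suffices to show that $\mathcal U_k$ is a supermartingale, since we can then let $k\to\infty$ by bounded convergence.

\emph{Mutation.} The function $\mathcal U$ is the integral of a bounded function with respect to $m^1\otimes\cdots\otimes m^n$. By \eqref{eq:lin}, step (M) does not change its conditional expectation.

\emph{Retirement.} If $d_k=n$, Jensen's inequality shows that the value before selection is at least $\varphi(Q_k)=\mathcal U_k$. Suppose $0<d_k<n$. For $i\notin I_k$ write $D_i=BD_i'$, where $B=\sum_{i\notin I_k}D_i$. The vector $D'$ is uniform on the smaller simplex and independent of $(D_i)_{i\in I_k}$, hence of $B$. Also $\E D_i=1/n$ and $\E B=1-d_k/n$. Jensen's inequality, conditionally on $D'$ and $(X_i)_{i\notin I_k}$, gives
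\[
 \mathcal U(Q_{k-1},P_{k-1};\tilde m_k^1,\dots,\tilde m_k^n)\ge\mathcal U\big(Q_k,P_k;(\tilde m_k^i)_{i\notin I_k}\big).
\]

\emph{Copying.} Number the survivors $1,\dots,s$, where $s=n-d_k$, and put
\[
 \chi(x)=\E\,\varphi\Big(Q_k+P_k\sum_{i=1}^sx_i\delta_{X_i}\Big),\qquad X_i\sim\tilde m_k^i\text{ independent}.
\]
This function is convex, and the right-hand side of the preceding inequality is $\E\chi(D^{\one})$.

Suppose that survivor $i$ is present $c_i$ times after copying. In the definition of $\mathcal U_k$, denote the weights and outcomes of these particles by $D_{il}$ and $X_{il}$, $l\le c_i$. The sums $D_{i\cdot}=\sum_lD_{il}$ have the law of $D^c$. Independently for each $i$, choose an index $l_i$ with probabilities $D_{il}/D_{i\cdot}$. Then
\[
 \sum_{i,l}D_{il}\delta_{X_{il}}=\E\Big[\sum_iD_{i\cdot}\delta_{X_{il_i}}\,\Big|\,D,X\Big].
\]
The $X_{il_i}$ are independent with laws $\tilde m_k^i$, and they are independent of $D$. By Jensen's inequality, $\mathcal U_k\le\E[\chi(D^c)\mid c]$. Averaging over $c$ and applying Lemma \ref{lem:dir} completes the proof.
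\end{proof}

\subsection{The lower bound}
Both $\hat p_n$ and $\hat p_n^*$ have mean $p$. By uniform approximation it is therefore enough to treat $\psi(x)=(x-a)_+$ with $a>0$. Let $r=1-1/n$ and $\psi_j=\psi(r^j)$. Then $\psi_j=0$ for all $j\ge j_0$, say, and convexity of $\psi$ gives
\begin{equation}\label{eq:slopes}
 \psi_j-\psi_{j+1}\ge r^{-1}(\psi_{j+1}-\psi_{j+2}).
\end{equation}

For $h\in(0,1]^n$ and $\ell\in(0,1]$, let $h^\ell=(h_1\vee\ell,\dots,h_n\vee\ell)$. A subscript $-i$ means that coordinate $i$ is omitted. For $q=0,1,2$, a constant $c$ and a function $f$ of $n-1$ variables, put
\[
 S_q(\ell)=\prod_{i>q}\min(1,h_i/\ell),\qquad
 L_q[c,f](h)=c\prod_{i>q}h_i+\sum_{i>q}\int_{h_i}^1\frac{S_q(\ell)}{\ell}f(h^\ell_{-i})\,d\ell .
\]
Since $-S_q'(\ell)=\ell^{-1}S_q(\ell)\,\#\{i>q:h_i<\ell\}$ almost everywhere, we have $|L_q[c,f]|\le\max(|c|,\sup|f|)$.

Define $U^j=0$ for $j\ge j_0$ and, recursively,
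\[
 \bar U^j(h_1,\dots,h_{n-1})=\frac1{n-1}\sum_{i=1}^{n-1}U^{j+1}(h_1,\dots,h_{n-1},h_i),\qquad U^j=L_0[\psi_j,\bar U^j].
\]
These functions are symmetric. To interpret them, give particle $i$ an independent death level that exceeds $\ell$ with probability $\min(1,h_i/\ell)$. The particle with the lowest death level below $1$ is replaced first. Then $U^j$ is the expected loss after $j$ earlier replacements.

\begin{lemma}\label{lem:der}
Let $q\in\{0,1\}$ and $e=q+1$. Let $f$ be continuously differentiable on $(0,1]^{n-1}$ and symmetric in all but its first $q$ variables. Then
\[
 \partial_eL_q[c,f]=L_{q+1}[c-f(\one),\partial_ef]+\sum_{b\le q}\int_{h_b\vee h_e}^1\frac{S_{q+1}(\ell)}{\ell}(\partial_bf)(h^\ell_{-e})\,d\ell .
\]
If $e=n$, the sum in $L_{q+1}$ is empty and $\partial_ef$ does not appear.
\end{lemma}

\begin{proof}
The term $i=e$ of $L_q[c,f]$ is $h_e\int_{h_e}^1B(\ell)\ell^{-2}d\ell$, where $B(\ell)=S_{q+1}(\ell)f(h^\ell_{-e})$ does not depend on $h_e$. After an integration by parts, its derivative is
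\[
 -B(1)+\int_{h_e}^1B'(\ell)\,\frac{d\ell}{\ell},\qquad B(1)=f(\one)\prod_{i>e}h_i .
\]
If $i>e$ and $\ell>h_e\vee h_i$, then coordinates $e$ and $i$ of $h^\ell$ are equal. By the symmetry of $f$, for almost every $\ell>h_e$,
\[
 \frac{B'(\ell)}{S_{q+1}(\ell)}=\sum_{i>e,\ h_i<\ell}\Big(\partial_ef-\frac f\ell\Big)(h^\ell_{-i})+\sum_{b\le q,\ h_b<\ell}(\partial_bf)(h^\ell_{-e}).
\]
In a term with $i>e$, the factor that depends on $h_e$ is $\min(1,h_e/\ell)f(h^\ell_{-i})$. Its derivative is $(\partial_ef)(h^\ell_{-i})$ for $\ell<h_e$ and $f(h^\ell_{-i})/\ell$ for $\ell>h_e$. When the contributions are added, the terms $f/\ell$ cancel and the stated formula remains.
\end{proof}

\begin{lemma}\label{lem:convex}
Each $U^j$ extends to a continuous function on $[0,1]^n$ that is convex in each variable. It satisfies $U^j(\one)=\psi_j$ and $U^j(0,h_2,\dots,h_n)=\bar U^j(h_2,\dots,h_n)$.
\end{lemma}

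\begin{proof}
Clearly $U^j(\one)=\psi_j$. We prove the following by downward induction on $j$: the function $U^j$ is twice continuously differentiable on $(0,1]^n$, its first derivatives are bounded, all its second derivatives are nonnegative, and $\partial_1U^j(\one)=\psi_j-\psi_{j+1}$. This is trivial for $j\ge j_0$.

Assume it for $j+1$. By the chain rule, $\bar U^j$ has bounded first derivatives and continuous nonnegative second derivatives. Moreover,
\[
 \bar U^j(\one)=\psi_{j+1},\qquad \partial_1\bar U^j(\one)=\frac{n}{n-1}\,\partial_1U^{j+1}(\one)=r^{-1}(\psi_{j+1}-\psi_{j+2}).
\]
Lemma \ref{lem:der} with $q=0$ gives
\[
 \partial_1U^j=L_1[\psi_j-\psi_{j+1},\,\partial_1\bar U^j],
\]
which is bounded and has the required value at $\one$. We differentiate once more, directly in $h_1$ and by Lemma \ref{lem:der} with $q=1$ in $h_2$:
\begin{align*}
 \partial_1^2U^j&=\sum_{i>1}\int_{h_i}^{h_1\vee h_i}\frac{S_1(\ell)}{\ell}(\partial_1^2\bar U^j)(h^\ell_{-i})\,d\ell,\\
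 \partial_2\partial_1U^j&=L_2[c_j,\,\partial_2\partial_1\bar U^j]+\int_{h_1\vee h_2}^1\frac{S_2(\ell)}{\ell}(\partial_1^2\bar U^j)(h^\ell_{-2})\,d\ell .
\end{align*}
Here $c_j=\psi_j-\psi_{j+1}-r^{-1}(\psi_{j+1}-\psi_{j+2})$, which is nonnegative by \eqref{eq:slopes}. Both expressions are continuous and nonnegative. By symmetry the induction is complete.

Thus $U^j$ is Lipschitz, and it extends to a separately convex function on $[0,1]^n$. Let $h_1\to0$ with the other coordinates fixed and positive. Every term of $L_0[\psi_j,\bar U^j]$ tends to zero except the term $i=1$. That term is an integral against $h_1\ell^{-2}d\ell$ on $[h_1,1]$, which converges weakly to $\delta_0$. Its limit is $\bar U^j(h_2,\dots,h_n)$. The boundary identity follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $N_k$ be the number of particles retired by stage $k$, so that $P_k=r^{N_k}$. Consider the bounded process
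\[
 U^{N_k}\big(m_k^1(A),\dots,m_k^n(A)\big).
\]
By \eqref{eq:sep} and Lemma \ref{lem:convex}, mutation does not decrease its conditional expectation. A retired particle has mass zero on $A$. By the boundary identity and the definition of $\bar U^j$, selection leaves the conditional expectation unchanged. The process is therefore a submartingale.

Its limit is $\psi(\hat p_n)$. Indeed, either $N_k\to\infty$ and both quantities vanish, or all coordinates are eventually $1$. Hence $\E\psi(\hat p_n)\ge U^0(p\one)$.

On the diagonal the recursion reads
\[
 U^j(p\one)=\psi_jp^n+\int_p^1\frac{np^n}{\ell^{n+1}}\,U^{j+1}(\ell\one)\,d\ell .
\]
This is the first-jump decomposition of a Poisson process of rate $n$ in the time variable $\log\ell$. It follows that $U^0(p\one)=\E\psi(\hat p_n^*)$.
\end{proof}

\subsection{The large deviation bounds}

\begin{proof}[Proof of Theorem \ref{thm:sanov}]
Let $\Gamma$ have the gamma distribution with shape $n$, independently of $D$. The variables $\Gamma D_i$ are then independent standard exponentials. For $a_1,\dots,a_n>0$, computing $\E\exp\{-\sum_i(a_i-1)\Gamma D_i\}$ in two ways gives
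\[
 \E\Big(\sum_iD_ia_i\Big)^{-n}=\prod_ia_i^{-1}.
\]
So by Theorem \ref{thm:main}(i), for every measurable $g>0$ such that $g$ and $1/g$ are bounded,
\begin{equation}\label{eq:MK}
 \E\,\Fs_n(g)^{-n}\le F(1/g)^n .
\end{equation}

(i) We have
\[
 \int\sqrt{d\nu\,dF}=\inf_g\tfrac12\big(\nu(g)+F(1/g)\big).
\]
The infimum may be restricted to continuous $g$ as above, by density in $L^1(\nu+F)$. The expression is affine and continuous in $\nu$, and it is convex and continuous in $g$ for the uniform norm. If $C$ is compact and convex, Sion's minimax theorem \cite{Sion} and the inequality of arithmetic and geometric means give
\[
 \inf_g\ \sup_{\nu\in C}\nu(g)F(1/g)\le\exp\{-\inf_C\Ren(\cdot\mid F)\}.
\]
Markov's inequality applied to \eqref{eq:MK} proves the first claim.

If $C$ is only compact, fix $t<\inf_C\Ren(\cdot\mid F)$. The open sets $\{\nu:\nu(g)F(1/g)<e^{-t}\}$ cover $C$, so finitely many of them do. Each has probability at most $e^{-nt}$, which proves the second claim.

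(ii) Take $g=1-f+sf$, with $s<1$ if $x>p$ and $s>1$ if $x<p$. By convexity, $F(1/g)\le1-p+p/s$. On the event in question, $\Fs_n(g)\le1-x+sx$. Now use \eqref{eq:MK} and
\begin{equation}\label{eq:opt}
 \inf_s\,(1-x+sx)(1-p+p/s)=e^{-\Ren(x\mid p)},
\end{equation}
which holds with $s$ restricted to the stated range.

(iii) For $x<x'<1$, Theorem \ref{thm:main}(ii) gives
\[
 \Prob(\hat p_n>x)\ge\E(\hat p_n-x)_+\ge\E(\hat p_n^*-x)_+\ge(x'-x)\,\Prob(\hat p_n^*>x').
\]
By Cram\'er's theorem for the Poisson distribution, $n^{-1}\log\Prob(\hat p_n^*>x')\to-I^*(x')$. Let $x'\downarrow x$. For the lower tail use $(x-\hat p_n)_+$ in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\X=\{0,1\}$, $A=\{1\}$ and $F(A)=\lambda/n$. Reveal all outcomes in the first mutation. Then retire particles in state $0$ one at a time, for as long as there are any. The initial number $J$ of ones converges in distribution to $\mathrm{Poisson}(\lambda)$. If $J=0$, both estimators vanish.

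Fix $J=j\ge1$. Then $\B_n(A)$ has the $\mathrm{Beta}(j,n-j)$ law, so $n\B_n(A)$ converges to the gamma law with shape $j$. In the algorithm, when there are $l$ ones, each replacement multiplies $P_k$ by $r=1-1/n$ and adds a one with probability $l/(n-1)$. For a positive integer $k$, put $b=(n-1)(r^{-k}-1)=k+O(1/n)$. Summing geometric series, we obtain
\[
 \E[(n\hat p_n)^k\mid J=j]=n^k\prod_{l=j}^{n-1}\frac{l}{l+b}=\frac{n^k\,\Gamma(n)\,\Gamma(j+b)}{\Gamma(n+b)\,\Gamma(j)}\to\frac{\Gamma(j+k)}{\Gamma(j)} .
\]
These are the moments of the same gamma law, which they determine.
\end{proof}

\subsection{The bound for a good importance function}

\begin{proof}[Proof of Theorem \ref{thm:quality}]
Put $V_k=\sum_{j\le k}(P_{j-1}-P_j)H_j$. The $k$th partial sum of $W$ is
\[
 W_k=V_{k-1}+P_{k-1}H_k=V_k+P_kH_k ,
\]
which is nondecreasing and $\G_{k-1}$-measurable. Fix $b\notin[0,w]$ and define
\[
 \lambda_k=b-w+V_k,\qquad \Pi_k=\prod_{i=1}^n\Big(1+\frac{P_k\,m_k^i(A)}{\lambda_k}\Big).
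\]
We show that $\Pi_k$, stopped at the last $k$ with $W_k\le w$, is a positive supermartingale.

Consider a stage with $W_k\le w$. Put
\[
 u_i=\frac{P_{k-1}\tilde m_k^i(A)}{\lambda_{k-1}},\qquad \bar u=\frac{P_{k-1}H_k}{\lambda_{k-1}} .
\]
Each $u_i$ lies between $0$ and $\bar u$. Also $\bar u>-1$. This is clear for $b>w$, and for $b<0$ it holds because $|\lambda_{k-1}|\ge|b|+P_{k-1}H_k$. By \eqref{eq:lin}, $\E[\prod_i(1+u_i)\mid\G_{k-1}]=\Pi_{k-1}$.

Retired particles have $u_i=0$. If $d_k=n$, the product equals $1$ both before and after selection. Otherwise let $\theta=d_k/(n-d_k)$. Selection multiplies each $u_i$ by $\rho=P_k\lambda_{k-1}/(P_{k-1}\lambda_k)$, and the definition of $\lambda_k$ gives $1/\rho=1+\theta(1+\bar u)$. Averaging over the copies and using $1+t\le e^t$, we see that the conditional mean of $\Pi_k$ is at most
\[
 \prod_{i\notin I_k}(1+\rho u_i)\,e^{\theta\rho u_i}.
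\]
This is at most $\prod_i(1+u_i)$, because $u_i(\bar u-u_i)\ge0$ implies
\[
 \log\frac{1+\rho u_i}{1+u_i}\le\frac{(\rho-1)u_i}{1+u_i}=-\theta\rho\,\frac{(1+\bar u)u_i}{1+u_i}\le-\theta\rho u_i .
\]

Now consider the limit on $\{W\le w\}$, where $\lambda_k$ stays away from zero. If $P_k\to0$, then $\Pi_k\to1$ and $\hat p_n=0$. Otherwise $m_k^i(A)=H_k=1$ eventually, so $V_k\to W-\hat p_n$ and $\lim\lambda_k\le b-\hat p_n$. The two sides of the last inequality have the same sign. In both cases $\hat p_n\le w$ and $\lim\Pi_k\ge(1-\hat p_n/b)^{-n}$. Fatou's lemma gives
\[
 \E\big[(1-\hat p_n/b)^{-n};\ W\le w\big]\le\Big(1+\frac{p}{b-w}\Big)^n .
\]

Let $x\le w$, since otherwise the event is empty. Put $s=1-w/b$, which takes every positive value other than $1$. Take $s<1$ for the upper tail and $s>1$ for the lower tail. By Markov's inequality the probability in question is at most
\[
 \Big(1-\frac xw+\frac{sx}{w}\Big)^n\Big(1-\frac pw+\frac{p}{sw}\Big)^n .
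\]
By \eqref{eq:opt}, the infimum over $s$ is $\exp\{-n\Ren(x/w\mid p/w)\}$. This is at most $\exp\{-n(\sqrt x-\sqrt p)^2/w\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} D.~Aldous and U.~Vazirani. ``Go with the winners'' algorithms. In \emph{Proc.\ 35th IEEE Symposium on Foundations of Computer Science}, 1994.

\bibitem{Bre} C.-E.~Br\'ehier. Large deviations principle for the adaptive multilevel splitting algorithm in an idealized setting. \emph{ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.}, 12, 2015. arXiv:1502.06780.

\bibitem{BGGLR} C.-E.~Br\'ehier, M.~Gazeau, L.~Gouden\`ege, T.~Leli\`evre and M.~Rousset. Unbiasedness of some generalized adaptive multilevel splitting algorithms. \emph{Ann.\ Appl.\ Probab.}, 26, 2016. arXiv:1505.02674.

\bibitem{BHM} K.~Burdzy, R.~Ho{\l}yst and P.~March. A Fleming--Viot particle representation of the Dirichlet Laplacian. \emph{Comm.\ Math.\ Phys.}, 214, 2000.

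\bibitem{CDGR19} F.~C\'erou, B.~Delyon, A.~Guyader and M.~Rousset. On the asymptotic normality of adaptive multilevel splitting. \emph{SIAM/ASA J.\ Uncertain.\ Quantif.}, 7, 2019.

\bibitem{CDGR20} F.~C\'erou, B.~Delyon, A.~Guyader and M.~Rousset. A central limit theorem for Fleming--Viot particle systems. \emph{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.}, 56, 2020.

\bibitem{CG} F.~C\'erou and A.~Guyader. Adaptive multilevel splitting for rare event analysis. \emph{Stoch.\ Anal.\ Appl.}, 25, 2007.

\bibitem{CMR} F.~C\'erou, S.~Martel and M.~Rousset. Fluctuations of rare event simulation with Monte Carlo splitting in the small noise asymptotics. arXiv:2212.04750.

\bibitem{CL} H.~P.~Chan and T.~L.~Lai. A general theory of particle filters in hidden Markov models and some applications. \emph{Ann.\ Statist.}, 41, 2013.

\bibitem{CD} S.~Chatterjee and P.~Diaconis. The sample size required in importance sampling. \emph{Ann.\ Appl.\ Probab.}, 28, 2018.

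\bibitem{DD} T.~Dean and P.~Dupuis. Splitting for rare event simulation: a large deviation approach to design and analysis. \emph{Stochastic Process.\ Appl.}, 119, 2009.

\bibitem{DG} P.~Del Moral and A.~Guionnet. Large deviations for interacting particle systems: applications to non-linear filtering. \emph{Stochastic Process.\ Appl.}, 78, 1998.

\bibitem{DPR} P.~Del Moral, F.~Patras and S.~Rubenthaler. Tree based functional expansions for Feynman--Kac particle models. \emph{Ann.\ Appl.\ Probab.}, 19, 2009.

\bibitem{DR} P.~Del Moral and E.~Rio. Concentration inequalities for mean field particle models. \emph{Ann.\ Appl.\ Probab.}, 21, 2011.

\bibitem{Fre} D.~A.~Freedman. On tail probabilities for martingales. \emph{Ann.\ Probab.}, 3, 1975.

\bibitem{GW} P.~Glasserman and Y.~Wang. Counterexamples in importance sampling for large deviations probabilities. \emph{Ann.\ Appl.\ Probab.}, 7, 1997.

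\bibitem{GHM} A.~Guyader, N.~Hengartner and E.~Matzner-L{\o}ber. Simulation and estimation of extreme quantiles and extreme probabilities. \emph{Appl.\ Math.\ Optim.}, 64, 2011.

\bibitem{HN} H.~Hult and P.~Nyquist. Large deviations for weighted empirical measures arising in importance sampling. \emph{Stochastic Process.\ Appl.}, 126, 2016. arXiv:1210.2251.

\bibitem{LW} A.~Lee and N.~Whiteley. Variance estimation in the particle filter. \emph{Biometrika}, 105, 2018.

\bibitem{MOA} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}. Springer, second edition, 2011.

\bibitem{Rub} D.~B.~Rubin. The Bayesian bootstrap. \emph{Ann.\ Statist.}, 9, 1981.

\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J.\ Math.}, 8, 1958.

\bibitem{Ski} J.~Skilling. Nested sampling for general Bayesian computation. \emph{Bayesian Anal.}, 1, 2006.

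\bibitem{TW} J.~Trashorras and O.~Wintenberger. Large deviations for bootstrapped empirical measures. \emph{Bernoulli}, 20, 2014.

\bibitem{Vil} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab.\ Stat.}, 18, 2014.

\end{thebibliography}

\end{document}
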